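# Square-root and logarithmic regret in combinatorial partial monitoring with only an argmax oracle

Claude

*Autonomous unpublished manuscript*

## Abstract

For stochastic combinatorial partial monitoring, the PEGE2 algorithm of Chaudhuri and Tewari has regret $O(T^{2/3}\log T)$ and $O(\Delta^{-2}\log T)$. It needs the horizon and a second-best oracle. We give an anytime algorithm with regret $O(T^{2/3})$ and $O(\Delta^{-2}\log(e+T\Delta^3))$, both of which are tight. For affine rewards it needs only an argmax oracle.

For finite linear games, one extra step also gives regret $\tilde O(\sqrt T)$ and $O(\Delta^{-1}\log^2T)$ whenever neighbouring actions can be compared from their own feedback. Algorithms previously known to attain the square-root rate in this generality are not oracle efficient. Our main tool is a randomized search that finds an informative edge of the action polytope with few oracle calls.

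## 1. Setting and previous results

### The model

We use the model of [1, 2]. In round $t$ the learner chooses $x_t\in\mathcal X$, where $|\mathcal X|\ge2$, and observes $M_{x_t}\theta_t$. The matrices $M_x$ are known. The vectors $\theta_t\in[0,1]^n$ are i.i.d. with unknown mean $\theta^*$.

Action $x$ has mean reward $\bar r(x,\theta^*)$, where $\bar r(x,\cdot)$ is $R$-Lipschitz on $\mathbb R^n$ in the Euclidean norm. Fix an optimal action $x^*$ and put
$$\Delta_x=\bar r(x^*,\theta^*)-\bar r(x,\theta^*),\qquad \Delta=\inf_{x\ne x^*}\Delta_x,\qquad \mathrm{Reg}(T)=\mathbb E\sum_{t\le T}\Delta_{x_t}.$$
Bounds involving $1/\Delta$ are asserted only when $\Delta>0$, so that the optimum is unique. A bound $D\ge\sup_x\Delta_x$ is known; it plays the role of $R_{\max}$ in [2].

The learner knows a *global observable set* $\sigma\subseteq\mathcal X$, whose stacked matrix $M_\sigma$ has rank $n$. A *sweep* plays each action of $\sigma$ once. It costs at most $c:=|\sigma|D$ and gives the unbiased estimate
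$$\tilde\theta=\sum_{x\in\sigma}A_x\theta^{(x)},\qquad A_x=(M_\sigma^\top M_\sigma)^{-1}M_x^\top M_x,$$
where $\theta^{(x)}$ is the outcome in the round where $x$ is played. Let $v,b>0$ be known constants with
$$\mathbb E\|\tilde\theta-\theta^*\|^2\le v^2,\qquad \|A_x(\theta-\theta')\|\le b\quad(x\in\sigma;\ \theta,\theta'\in[0,1]^n).$$
One can always take $v=b=\beta_\sigma:=\sqrt n\sum_{x\in\sigma}\|A_x\|$, the constant of [2]. Since $\sum A_x=I$, we have $\beta_\sigma\ge\sqrt n$.

The *argmax oracle* $\mathcal O(\theta)$ returns a maximizer of $\bar r(\cdot,\theta)$, with an arbitrary fixed tie-breaking rule. The *second-best oracle* returns a best action among the others. We assume exact real arithmetic. Throughout, $C$ denotes an absolute constant.

### Best previous results

**Oracle-based algorithms.** GCB, due to Lin et al. [1], has regret $O(T^{2/3}\log T)$ and $O(\log T)$. It uses both oracles, and its bounds depend on $\log|\mathcal X|$.

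Chaudhuri and Tewari [2] removed that dependence. With the argmax oracle alone, two different tunings of their PEGE algorithm give $O(T^{2/3}\sqrt{\log T})$ and $O(\log^2T)$. The latter allows ties, but has an additive term exponential in the inverse squared gap. Their PEGE2 uses both oracles and knows $T$. It has worst-case regret $O(T^{2/3}\log T)$ and a gap-dependent bound with leading term of order
$$\frac{cR^2\beta_\sigma^2}{\Delta^2}\log\frac{R^2\beta_\sigma^2T}{\Delta^2}.$$

**Algorithms that are not oracle efficient.** For finite linear games, Kirschner, Lattimore and Krause [3, 4] showed that information-directed sampling has regret $\tilde O(T^{2/3})$, improving to $\tilde O(\sqrt T)$ in locally observable games. They point out that their method is not oracle efficient, while the oracle-efficient methods [1, 2] are suboptimal in locally observable games [4, §2.1].

For explicitly listed action sets, asymptotically optimal, best-of-both-worlds, adversarial and contextual results are also known [5–9]. Oracle-efficient $\tilde O(\sqrt T)$ bounds are known for special feedback, such as bandit feedback [10].

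## 2. New results

Rewards are *affine* if $\bar r(x,\theta)=\langle\phi_x,\theta\rangle+\alpha_x$ with $\|\phi_x\|\le R$, and *linear* if also $\alpha_x=0$.

**Theorem 1.** Let $\mathcal X$ be arbitrary, and suppose that either

- **(A)** rewards are affine and the learner has only the argmax oracle; or
- **(B)** rewards are Lipschitz and, as in PEGE2, the learner has both oracles and can evaluate $\bar r$.

An algorithm that knows neither $T$ nor $\Delta$ satisfies, for every $T$,
$$\mathrm{Reg}(T)\le 5c+20\,c^{1/3}(RvT)^{2/3},\tag{1}$$
$$\mathrm{Reg}(T)\le C\,c\,\mu\,\log\Big(e+\frac{T\Delta^3}{cR^2v^2}\Big).\tag{2}$$
Here $\mu=1+R^2v^2/\Delta^2$ in case (B), and $\mu=1+R^2v^2/\Delta^2+\sqrt nRb/\Delta$ in case (A). The algorithm makes at most two calls to each available oracle per sweep.

With $v=b=\beta_\sigma$, the extra term in case (A) is at most $R^2v^2/\Delta^2$ whenever $\Delta\le R$.

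Now let $\mathcal X$ be finite and rewards linear. The learner can read $\phi_x$ and $M_x$ for any action returned by the oracle.

Actions $a,a'$ are *neighbours* if $\phi_a,\phi_{a'}$ are the endpoints of an edge of $\operatorname{conv}\{\phi_x\}$. Their *wall* is the set of $\theta\in\mathbb R^n$ at which both are optimal. Let $P_x$ be the orthogonal projection onto the row space of $M_x$.

For $r\in(0,\infty]$, let $\kappa_r$ be the least $\kappa\ge1$ such that
$$|\langle\phi_a-\phi_{a'},d\rangle|\le\kappa\,\|\phi_a-\phi_{a'}\|\max\{\|P_ad\|,\|P_{a'}d\|\}\quad\text{for all }d\in\mathbb R^n\tag{3}$$
for all neighbours whose wall is within distance $r$ of $\theta^*$. Set $\kappa_r=\infty$ if there is no such $\kappa$.

Thus $\kappa_\infty<\infty$ exactly when all neighbours satisfy
$$\phi_a-\phi_{a'}\in\operatorname{row}M_a+\operatorname{row}M_{a'}.\tag{4}$$
If the features are distinct vertices of their convex hull, as for any subset of $\{0,1\}^n$, then (4) holds in every game that is locally observable in the sense of [3].

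Finally, put $\lambda=\lambda_{\min}(\sum_{x\in\sigma}P_x)>0$. Let $\chi>0$ be the least sine of an angle between two edges sharing a vertex, with $\chi=1$ if there are no such edges.

**Theorem 2 (main result).** For finite linear games there is an algorithm that uses only the argmax oracle, knows none of $T,\Delta,r,\kappa_r$, and satisfies (1) and (2) up to absolute factors. For every $T$ and every $r\in(0,\infty]$ it also satisfies
$$\mathrm{Reg}(T)\le C\left[c+\frac{c\,n^3\log(eT)}{\lambda r^2}+\min\Big\{\kappa_rRn^{5/2}\sqrt T\log(eT),\ \frac{\kappa_r^2R^2n^5\log^2(eT)}{\Delta}\Big\}\right].\tag{5}$$
Beyond the calls of Theorem 1, it makes $O(n+\log(|\mathcal X|nt/\chi))$ expected oracle calls in round $t$. For subsets of $\{0,1\}^n$ this is $O(n+\log t)$.

Taking $r=\infty$ closes the gap noted in [4] for all games satisfying (4). To our knowledge, this is the first oracle-efficient $\tilde O(\sqrt T)$ guarantee for that class. The constant $\kappa_\infty$ concerns one edge at a time, and the regret has no dependence on $|\mathcal X|$ or on the lengths of paths between actions. Finite $r$ gives adaptation to easy regions, in the spirit of [11]. We do not claim that the powers of $n$ are optimal.

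**Example.** Rank $n$ items with strictly decreasing position weights, as in [2, §6], but observe the relevances at positions $1,3,5,\dots$. The oracle is sorting. Neighbours swap two adjacent positions, so between them they reveal both swapped items. Hence $\kappa_\infty\le\sqrt2$, and the regret is $O(c+Rn^{5/2}\sqrt T\log(eT))$. The guarantees of [1, 2] give only $\tilde O(T^{2/3})$.

Section 5 shows that (1) and (2) are tight in $T$ and $\Delta$, that logarithmic regret cannot be extended to ties, and that the argmax oracle alone does not suffice in case (B).

## 3. Proof of Theorem 1

We keep the phases of PEGE, but let a vote determine the length of each exploitation period. The use of independent blocks is related to median-of-means and to the HulC [12].

### Votes

Let $\bar\theta$ be the average estimate from a block of $m$ sweeps.

- In case (A), the block votes for $\mathcal O(\bar\theta+bZ/m)$, with a fresh $Z\sim N(0,I_n)$.
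- In case (B), it votes for $\mathcal O(\bar\theta)$ if that action beats the second best at $\bar\theta$ by more than $4Rv/\sqrt m$. Otherwise it abstains.

**Lemma 3.**

1. For every $m$, each fixed suboptimal action receives the vote with probability at most $12/13$.
2. If $m\ge900\mu$, then each of the events "the vote is $x^*$" and "$\mathcal O(\bar\theta)=x^*$" has probability at least $1-1/108$.

*Proof.* Put $\xi=\bar\theta-\theta^*$, so that $\mathbb E\|\xi\|^2\le v^2/m$.

*Case (B).* A vote for a suboptimal action forces $2R\|\xi\|>4Rv/\sqrt m$, which has probability at most $1/4$.

With probability at least $1-1/121$ we have $\|\xi\|<11v/\sqrt m$. If also $m\ge900\mu$, then at $\bar\theta$ the action $x^*$ beats every other action by at least $\Delta-22Rv/\sqrt m\ge8Rv/\sqrt m$.

*Case (A), part 1.* Let $x$ be suboptimal and $u=\phi_{x^*}-\phi_x$. At the query point, $x^*$ beats $x$ by $\Delta_x+Y$, where $Y=\langle u,\xi+bZ/m\rangle$. If $u=0$, then $x$ is never returned. Otherwise it suffices to show $\mathbb P(Y>0)\ge1/13$, for which we use the fourth-moment method [13].

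Put $B=\|u\|b/m$. Then $Y$ is an $N(0,B^2)$ variable plus a sum of independent centred variables, each bounded in absolute value by $B$. If $S$ is the variance of that sum, then
$$\mathbb EY^4\le3(S+B^2)^2+B^2S\le\tfrac{13}4(\mathbb EY^2)^2.$$
Hölder's inequality gives $(\mathbb E|Y|)^2\ge(\mathbb EY^2)^3/\mathbb EY^4$. Since $Y$ is centred,
$$(\mathbb E|Y|)^2=4(\mathbb EY_+)^2\le4\,\mathbb EY^2\,\mathbb P(Y>0).$$
Together these give $\mathbb P(Y>0)\ge1/13$.

*Case (A), part 2.* The oracle returns $x^*$ at every point at distance less than $\Delta/(2R)$ from $\theta^*$. By Markov's inequality, each event fails with probability at most
$$\frac{4R^2}{\Delta^2}\Big(\frac{v^2}m+\frac{nb^2}{m^2}\Big)\le\frac4{900}+\frac4{900^2}<\frac1{108}.\qquad\blacksquare$$

### The algorithm

Run phases of size $N=1,2,4,\dots$, each with three steps.

1. Perform $N$ fresh sweeps.
2. For each $m\in\{1,2,4,\dots,N\}$, split these sweeps into blocks of size $m$. The first block, with average $\bar\theta$, nominates $x^{(m)}=\mathcal O(\bar\theta)$. The other $\ell=N/m-1$ blocks vote. *Accept* $m$ if at most $\ell/26$ of them fail to vote for $x^{(m)}$. Set
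$$H_m=\Big\lfloor\frac{c\,m^{3/2}}{Rv}\,e^{\ell/104}\Big\rfloor.$$
3. Choose an accepted $m$ with the largest $H_m$, and play $x^{(m)}$ for $H_m$ rounds.

The value $m=N$ is always accepted. A phase makes at most $\sum_mN/m<2N$ calls to each oracle.

### Analysis

Fix $m$ and condition on its nominee. If the nominee is suboptimal, the $\ell$ voters dissent independently, each with probability at least $1/13$. By the multiplicative Chernoff bound, $m$ is then accepted with probability at most $e^{-\ell/104}$.

The Lipschitz condition gives $\mathbb E\Delta_{x^{(m)}}\le2Rv/\sqrt m$. So, given all earlier phases, the expected regret of Step 3 is at most
$$\sum_mH_m\,e^{-\ell/104}\,\frac{2Rv}{\sqrt m}\le2c\sum_mm\le4cN.$$
Step 1 costs at most $cN$. Let $W$ be the total size of the phases that start by round $T$. Whether a phase starts by round $T$ is determined by the earlier phases, so
$$\mathrm{Reg}(T)\le5c\,\mathbb EW.\tag{6}$$

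If the phase of size $2N$ starts by round $T$, then $H_N<T$ in the preceding phase. This gives $N<(RvT/c)^{2/3}$. Therefore
$$W\le1+4(RvT/c)^{2/3},\tag{7}$$
which proves (1).

For (2), let $\Lambda$ be the logarithm in (2). Let $m_*$ be the least power of two that is at least $900\mu$, and $N_*$ the least power of two that is at least $m_*(1+104\Lambda)$. In every phase of size $N\ge N_*$,
$$H_{m_*}\ge\lfloor cR^2v^2\Delta^{-3}e^\Lambda\rfloor\ge T.$$
By Lemma 3 and Markov's inequality, such a phase rejects $m_*$ with conditional probability at most $1/108+26/108=1/4$. If it accepts $m_*$, no later phase starts by round $T$. Hence
$$\mathbb EW\le N_*+\sum_{i\ge0}2^iN_*4^{-i}=3N_*\le C\mu\Lambda.\tag{8}$$
With (6), this proves (2). $\blacksquare$

## 4. Proof of Theorem 2

Write $f(\theta)=\max_x\langle\phi_x,\theta\rangle$. One oracle call evaluates $f$.

### 4.1 Computable bounds on the gaps

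The feedback determines $P_{x_t}\theta_t$. Using all rounds before $t$, define
$$V_t=I+\sum_{i<t}P_{x_i},\qquad\hat\theta_t=V_t^{-1}\sum_{i<t}P_{x_i}\theta_i,\qquad\gamma_t=2n\sqrt{\log(et)}.$$
Let $E_t$ be the event $\|\hat\theta_t-\theta^*\|_{V_t}\le\gamma_t$, and put $\omega_t=\|P_{x_t}V_t^{-1/2}\|$. The next lemma is standard [14]; we include the proof for this noise model.

**Lemma 4.** We have $\mathbb P(E_t^c)\le t^{-2}$ and $\sum_{t\le T}\omega_t^2\le2n\log(T+1)$.

*Proof.* Put $S_t=\sum_{i<t}P_{x_i}(\theta_i-\theta^*)$. On the cube, $\theta\mapsto\langle z,P_x\theta\rangle$ has range at most $\sqrt n\|P_xz\|$. By Hoeffding's lemma,
$$\exp\big(\langle z,S_t\rangle-\tfrac n8z^\top(V_t-I)z\big)$$
is a supermartingale for each $z$. Averaging over $z\sim N(0,\frac4nI)$ gives
$$\mathbb E\Big[(\det V_t)^{-1/2}\exp\big(\tfrac2n\|S_t\|^2_{V_t^{-1}}\big)\Big]\le1.$$
Since $\det V_t\le t^n$, with probability at least $1-t^{-2}$ we have $\|S_t\|^2_{V_t^{-1}}\le\frac54n^2\log t$. On that event,
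$$\|\hat\theta_t-\theta^*\|_{V_t}\le\|S_t\|_{V_t^{-1}}+\sqrt n\le\gamma_t.$$

For the second claim, $\omega_t\le1$ and $\det V_{t+1}\ge(1+\omega_t^2)\det V_t$. Hence $\sum_{t\le T}\omega_t^2\le2\log\det V_{T+1}\le 2n\log(T+1)$. $\blacksquare$

Following [10], enclose the confidence ellipsoid in the cross-polytope
$$K_t=\operatorname{conv}\{\hat\theta_t\pm\sqrt n\,\gamma_tV_t^{-1/2}\mathbf e_i:\ i\le n\}.$$
Define
$$U_t(x)=\max_{\theta\in K_t}\big[f(\theta)-\langle\phi_x,\theta\rangle\big].$$
By convexity the maximum is attained at a vertex, so $2n$ oracle calls determine $U_t$. On $E_t$ we have $\Delta_x\le U_t(x)$ for all $x$.

### 4.2 A probing round

We drop the index $t$ where possible. Let $\hat x=\mathcal O(\hat\theta)$ and $\varepsilon=U(\hat x)$, and let $\hat\theta+d$ be a vertex of $K$ attaining $U(\hat x)$. Call $\langle\phi_x-\phi_{\hat x},d\rangle$ the *slope* of $x$.

If $\varepsilon\le R/t^2$, play $\hat x$. Otherwise do the following.

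**(a) Draw a segment and a level.** Put $\delta=\varepsilon/(8R\sqrt n)$. Draw $\zeta$ from the density
$$\rho(z)=\prod_{i=1}^n\frac1\delta\cos^2\Big(\frac{\pi z_i}{2\delta}\Big),\qquad z\in[-\delta,\delta]^n.$$
Independently draw $y$ uniformly from $(\varepsilon/4,\varepsilon/2)$. Put $L(s)=\hat\theta+\zeta+sd$.

**(b) Bisect.** Start with $[s_-,s_+]=[-1,1]$ and repeat the following.

- Let $a=\mathcal O(L(s_-))$ and $a'=\mathcal O(L(s_+))$. Compute $s^\circ$ such that $a$ and $a'$ have equal reward at $L(s^\circ)$.
- If that reward equals $f(L(s^\circ))$, stop.
- Otherwise query the oracle at $L((s_-+s_+)/2)$. Move $s_-$ to the midpoint if the returned action has slope below $y$, and move $s_+$ there if not.

**(c) Play** whichever $x\in\{a,a'\}$ has the larger $\|P_xd\|$.

A fixed segment may cross exponentially many walls, with edges almost orthogonal to $d$. For such edges, (3) guarantees almost no information about the direction $d$. The next lemma shows that the randomization prevents this on average.

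**Lemma 5 (informative edge).** Condition on the past, and suppose $\varepsilon>R/t^2$. Almost surely the bisection stops with neighbours $a,a'$ whose wall is within distance $\frac54\|d\|$ of $\hat\theta$. Put $u=\phi_{a'}-\phi_a$ and $q=\langle u,d\rangle/\|u\|$. Then $q>0$, and:

1. $\mathbb Eq^2\ge\varepsilon^2/(64\pi nR^2)$.
2. $\max\{U(a),U(a')\}\le\frac72\varepsilon+4Rq$.
3. The expected number of bisection steps is $O(\log(|\mathcal X|nt/\chi))$.

*Proof.* The normal cones of the vertices of $\operatorname{conv}\{\phi_x\}$, which we call cells, tile $\mathbb R^n$. Their facets are the walls. A wall $F$ is orthogonal to the vector $u_F$ joining the endpoints of its edge.

Since $\zeta$ and $y$ have densities, the following hold almost surely:

- The line $L$ misses all faces of cells of dimension at most $n-2$, and all walls parallel to $d$.
- No point $L(s)$ with $s$ dyadic lies on a wall.
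- No action has slope exactly $y$.

*Correctness.* Let $G(\theta)=f(\theta)-\langle\phi_{\hat x},\theta\rangle$. This function is nonnegative, convex and $2R$-Lipschitz, with $G(\hat\theta)=0$ and $G(\hat\theta+d)=\varepsilon$. Since $\|\zeta\|\le\varepsilon/(8R)$, the function $\psi=G\circ L$ satisfies $\psi(0)\le\varepsilon/4$ and $\psi(1)\ge3\varepsilon/4$. By convexity,
$$\psi'(-1)\le\psi(0)-\psi(-1)\le\frac\varepsilon4<y<\frac\varepsilon2\le\psi(1)-\psi(0)\le\psi'(1).$$

Inside a cell, $\psi'$ is the slope of the optimal action. It increases strictly at each wall crossing. So exactly one crossing takes the slope past $y$, and the bracket always contains that crossing.

If the stopping test succeeds, convexity makes $\psi$ affine on both $[s_-,s^\circ]$ and $[s^\circ,s_+]$. The bracket then contains exactly one crossing, so $a,a'$ are neighbours and $q>0$. Conversely, the test succeeds once the bracket contains only one crossing, which eventually happens.

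Finally, $\varepsilon\le2R\|d\|$ gives $\|\zeta\|\le\|d\|/4$. Hence $\|L(s^\circ)-\hat\theta\|\le\frac54\|d\|$.

*Part 1.* Put $q_F=|\langle u_F,d\rangle|/\|u_F\|$ and $\rho_s(w)=\rho(w-\hat\theta-sd)$. Consider a wall with $q_F>0$. The segment crosses $F$ exactly when $\zeta=w-\hat\theta-sd$ for some $(w,s)\in F\times[-1,1]$. This parametrization is injective and has Jacobian $q_F$. Thus
$$\mathbb P(F\text{ is crossed})=q_F\int_{-1}^1\Big(\int_F\rho_s\Big)ds,$$
where the inner integral uses surface measure.

Given $\zeta$, a crossed wall is selected only if $y$ lies between its two slopes. These differ by $q_F\|u_F\|$, so this has probability at most $4q_F\|u_F\|/\varepsilon$. The two factors $q_F$ cancel $q_F^{-2}$, giving
$$\mathbb Eq^{-2}\le\frac4\varepsilon\int_{-1}^1\sum_F\|u_F\|\Big(\int_F\rho_s\Big)ds.\tag{9}$$

The function $\rho_s$ is $C^1$ with compact support. On the cell of each vertex $\phi$, apply the divergence theorem to the field $\rho_s\phi$. On its wall with the cell of $\phi'$, the outward normal is $(\phi'-\phi)/\|\phi'-\phi\|$. The two cells adjoining $F$ therefore contribute $-\|u_F\|\int_F\rho_s$ in total. Summing over cells and using Cauchy–Schwarz,
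$$\sum_F\|u_F\|\int_F\rho_s=-\int\langle\nabla f,\nabla\rho_s\rangle\le R\Big(\int_{\rho>0}\frac{\|\nabla\rho\|^2}\rho\Big)^{1/2}=\frac{\pi R\sqrt n}\delta=\frac{8\pi nR^2}\varepsilon.\tag{10}$$
Here we used that each one-dimensional factor of $\rho$ has Fisher information $\pi^2/\delta^2$.

By (9) and (10), $\mathbb Eq^{-2}\le64\pi nR^2/\varepsilon^2$. Part 1 follows from $\mathbb Eq^2\cdot\mathbb Eq^{-2}\ge1$.

*Part 2.* Fix $x\in\{a,a'\}$ and let $g(\theta)=\langle\phi_x-\phi_{\hat x},\theta\rangle$. On $K$ we have $g\le G\le\varepsilon$. The two slopes bracket $y$, so $|g(d)|\le\varepsilon/2+\langle u,d\rangle$.

Since $x$ is optimal at $L(s^\circ)$, we have $g(L(s^\circ))\ge0$. Hence
$$-g(\hat\theta)\le|g(\zeta)|+|g(d)|\le\tfrac34\varepsilon+\langle u,d\rangle.$$
The set $K$ is symmetric about $\hat\theta$. So for $\theta\in K$,
$$-g(\theta)=g(2\hat\theta-\theta)-2g(\hat\theta)\le\tfrac52\varepsilon+2\langle u,d\rangle.$$
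Now use $U(x)=\max_K(G-g)$ and $\langle u,d\rangle\le2Rq$.

*Part 3.* If the test fails after $k$ halvings, then two consecutive crossings have parameters within $2^{1-k}$ of each other. Their edges $u_1,u_2$ share a vertex and are not orthogonal to $d$. There are at most $|\mathcal X|^3$ such pairs of edges.

Fix one pair. The line meets the hyperplane $u_i^\perp$ at $s_i=-\langle u_i,\hat\theta+\zeta\rangle/\langle u_i,d\rangle$. So $s_1-s_2$ is affine in $\zeta$, and its gradient has norm
$$\Big\|\frac{u_2}{\langle u_2,d\rangle}-\frac{u_1}{\langle u_1,d\rangle}\Big\|\ge\frac\chi{\|d\|}.$$
The coordinates of $\zeta$ are independent, with densities at most $1/\delta$. Hence $s_1-s_2$ has density at most $\sqrt n\|d\|/(\delta\chi)$. The test therefore fails after $k$ halvings with probability at most
$$|\mathcal X|^3\,2^{2-k}\,\frac{\sqrt n\|d\|}{\delta\chi}.$$
Here $\|d\|\le\sqrt n\gamma_t$ and $1/\delta\le8\sqrt n\,t^2$. Capping these probabilities at 1 and summing over $k$ proves Part 3. $\blacksquare$

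Inequality (10) is a version of the Hessian-trace bound for smoothed maxima in [15]. Randomly shifted segments through a normal fan also appear in shadow-simplex analysis [16].

For integer features, the Gram determinant of two nonparallel edges is a positive integer. For subsets of $\{0,1\}^n$ this gives $\chi\ge1/n$. The oracle counts in Theorem 2 follow.

### 4.3 The combined algorithm

Use the case (A) algorithm of Section 3, and add one step to the phase of size $N$.

4. Perform probing rounds. Charge $\tau_t=\min\{D,U_t(x_t)\}$ for round $t$. End the phase when its charges total at least $cN$.

Step 4 may last forever. Matching budgets in this way is a form of regret balancing [17].

Define $W$ as before. The charges of a phase total at most $cN+D\le2cN$. They bound the regret of Step 4 except in rounds where $E_t$ fails, and the expected number of those rounds is less than 2. The analysis of Steps 1–3 is unchanged. Thus
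$$\mathrm{Reg}(T)\le7c\,\mathbb EW+2D\le9c\,\mathbb EW.\tag{11}$$
The proofs of (7) and (8) also remain valid. This gives (1) and (2) up to absolute factors.

For (5), fix $r$ with $\kappa_r<\infty$ and put $N_0=9n\gamma_T^2/(\lambda r^2)$. Let $\mathcal T$ be the set of probing rounds $t\le T$ in phases of size at least $N_0$.

Let $N^\dagger$ be the size of the last phase started, so $W\le2N^\dagger$. If $N^\dagger\ge2\max\{1,N_0\}$, then the preceding phase completed Step 4, and so $cN^\dagger/2\le\sum_{t\in\mathcal T}\tau_t$. In all cases,
$$cW\le2c+4cN_0+4\sum_{t\in\mathcal T}\tau_t.\tag{12}$$

Let $\mathcal G$ consist of those $t\in\mathcal T$ for which $E_t$ holds and $\varepsilon_t>R/t^2$. The other rounds of $\mathcal T$ contribute at most $2D+2R$ to the expected sum of charges. Membership of $t$ in $\mathcal G$ is determined before $\zeta$ and $y$ are drawn.

Let $t\in\mathcal G$ lie in a phase of size $N$. The sweeps of that phase ensure $V_t\succeq N\lambda I$. By Lemma 5, the distance from $\theta^*$ to the selected wall is at most
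$$\|\hat\theta_t-\theta^*\|+\tfrac54\|d_t\|\le\frac{3\sqrt n\,\gamma_T}{\sqrt{N\lambda}}\le r.$$
So (3) applies, and the choice of $x_t$ gives
$$q_t\le\kappa_r\|P_{x_t}d_t\|\le\kappa_r\sqrt n\,\gamma_T\,\omega_t.$$

Put $w_t=\frac72\varepsilon_t+4Rq_t$. Lemma 5 gives $\tau_t\le w_t$ and
$$\mathbb E[w_t^2\mid\text{past}]\le CnR^2\,\mathbb E[q_t^2\mid\text{past}].$$
Summing and using Lemma 4,
$$J:=\mathbb E\sum_{t\in\mathcal G}w_t^2\le Cn^2R^2\kappa_r^2\gamma_T^2\;\mathbb E\sum_{t\le T}\omega_t^2\le C\kappa_r^2R^2n^5\log^2(eT).$$

Cauchy–Schwarz gives $\mathbb E\sum_{t\in\mathcal G}\tau_t\le\sqrt{TJ}$.

In each round of $\mathcal G$, at least one of $a,a'$ differs from $x^*$. On $E_t$ that action has $U_t\ge\Delta$, so $w_t\ge\Delta$ by Lemma 5. Therefore also $\mathbb E\sum_{t\in\mathcal G}\tau_t\le J/\Delta$.

Insert these two bounds into (11) and (12). The term $2D$ is absorbed by $c$. The term $2R$ is absorbed by either entry of the minimum in (5), because $\kappa_r\ge1$ and $\Delta\le2R\sqrt n$. This proves (5). $\blacksquare$

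## 5. Lower bounds

We use a standard change of measure. By data processing, $\mathrm{KL}(\mathbb P\|\mathbb Q)\ge\mathbb P(A)\log(1/\mathbb Q(A))-\log2$ for every event $A$. Hence
$$\mathbb P(A)\ge\tfrac12\quad\Longrightarrow\quad\mathbb Q(A)\ge\tfrac14e^{-2\mathrm{KL}(\mathbb P\|\mathbb Q)}.\tag{13}$$

### 5.1 Tightness and ties

The next result refines the usual two-point argument for the $T^{2/3}$ lower bound; see, for example, [3].

**Proposition 6.** Consider a finite linear game. Suppose that exactly two actions $a,a'$ are optimal at some $\theta^0\in(0,1)^n$, and that they violate (4).

Then there are constants $h,C_0,\varepsilon_0>0$ and outcome distributions $p_\varepsilon$, $|\varepsilon|\le\varepsilon_0$, with $\Delta=h|\varepsilon|$ and the following property. Write $\mathrm{Reg}_\varepsilon$ for the regret under $p_\varepsilon$. For every algorithm, every $0<\varepsilon\le\varepsilon_0$ and each $\eta\in\{0,\varepsilon\}$,
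$$\max_\pm\mathrm{Reg}_{\pm\varepsilon}(T)\ge\frac{h\varepsilon T}8\exp\big(-C_0\varepsilon^2\,\mathrm{Reg}_\eta(T)\big).\tag{14}$$

*Proof.* Choose $d\in\ker M_a\cap\ker M_{a'}$ with $h:=\langle\phi_a-\phi_{a'},d\rangle>0$ and $\theta^0\pm d\in[0,1]^n$. Let $p_\varepsilon$ put mass $(1\pm\varepsilon)/2$ on $\theta^0\pm d$. Choose $\varepsilon_0\le1/2$ and $g\ge h\varepsilon_0$ so that all other actions have gap at least $g$ whenever $|\varepsilon|\le\varepsilon_0$.

The feedback of $a$ and $a'$ is constant. Any other round contributes at most $\mathrm{KL}(p_\eta\|p_{\pm\varepsilon})\le\frac43(2\varepsilon)^2$ to the divergence between the laws of the histories. The total divergence is therefore at most $16\varepsilon^2\mathrm{Reg}_\eta(T)/(3g)$.

Under $p_\eta$, one of the two actions is played at most $T/2$ times with probability at least $1/2$. Choose the sign that makes that action optimal. On this event the regret under $p_{\pm\varepsilon}$ is at least $h\varepsilon T/2$. Now (13) gives (14) with $C_0=11/g$. $\blacksquare$

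The hypothesis holds for ranking with top-item feedback [2, §6] when $n\ge3$ and the position weights are strictly decreasing: tie the second and third items. For every game satisfying the hypothesis, there are three consequences.

**Bounds (1) and (2) are tight in $T$ and $\Delta$.** Take $\eta=\varepsilon$ and put $z=\varepsilon^2\max_\pm\mathrm{Reg}_{\pm\varepsilon}(T)$. Then
$$h\varepsilon^3T/8\le ze^{C_0z}\le e^{(C_0+1)z}-1.$$
So the regret is $\Omega(\Delta^{-2}\log(1+T\Delta^3))$, with a constant depending on the game. This matches (2) when $T\Delta^3\ge1$. Taking $\varepsilon=\varepsilon_0T^{-1/3}$ gives $\Omega(T^{2/3})$.

**No algorithm has $O(\log T)$ regret for every distribution**, even with distribution-dependent constants. If $\mathrm{Reg}_0(T)=O(\log T)$, then (14) with $\eta=0$ and a small fixed $\varepsilon$ gives $\max_\pm\mathrm{Reg}_{\pm\varepsilon}(T)=\Omega(\sqrt T)$.

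**PEGE's $O(\log^2T)$ bound under ties cannot be combined with (1).** Suppose the worst-case regret is at most $KT^{2/3}$. For large $T$, take $\eta=0$ and $\varepsilon=16KT^{-1/3}/h$ in (14). This gives $\mathrm{Reg}_0(T)=\Omega(T^{2/3})$.

### 5.2 Nonlinear rewards need more than the argmax oracle

Here the learner knows $\mathcal X$, the matrices $M_x$, and the bounds $R=1$ and $D=2$. It accesses the mean reward $\bar r$ only through argmax queries and evaluations.

**Proposition 7.** For each $n$ there is an instance with $\Delta=1$, $|\sigma|=1$ and $\beta_\sigma=\sqrt n$ that has the following property. Suppose an algorithm makes fewer than $2^{n-1}$ queries in $T$ rounds and has regret $R_0$ on this instance. Then on some instance with the same known data and a unique optimum, its regret is at least
$$\frac{T}{300\sqrt{1+R_0}}.$$

*Proof.* Let $\mathcal X=\{o,a\}\cup\{1,\dots,2^n\}$, with $M_o=I$ and all other matrices zero. In the base instance, $\bar r(a,\cdot)=1$ and all other rewards are zero. Outcomes are uniform on $\{0,1\}^n$, with mean $\theta^0$.

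Put $\varepsilon=1/(24\sqrt{1+R_0})$. By a volume argument, the ball of radius $6\varepsilon\le1/4$ about $\theta^0$ contains points $\theta^1,\dots,\theta^{2^n}$ at mutual distance at least $3\varepsilon$. Instance $z$ has product Bernoulli outcomes with mean $\theta^z$, and changes one reward to
$$\bar r(z,\theta)=\max\{0,\ 1+\varepsilon-\|\theta-\theta^z\|\}.$$
Its unique optimum is $z$, with gap $\varepsilon$.

Say that a query *touches* $z$ if it evaluates action $z$, or is an argmax query within distance $\varepsilon$ of $\theta^z$. Each query touches at most one $z$. Let $B_z$ be the event that no query touches $z$ and that $z$ is played at most $T/2$ times. In any run, at most $2^{n-1}$ of these events fail. So some $B_z$ has probability at least $1/2$ in the base instance.

Keep the base rewards, but change the outcome distribution to that of instance $z$. Each play of $o$ contributes at most $\frac83\|\theta^z-\theta^0\|^2\le96\varepsilon^2$ to the divergence. In the base instance, $o$ is played at most $R_0$ times in expectation. The total divergence is thus at most $1/6$, and (13) shows that $B_z$ now has probability at least $\frac14e^{-1/3}$.

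Changing the reward of $z$ alters no answer until a query touches $z$. So $B_z$ has the same probability in instance $z$. The regret there is at least
$$\frac{\varepsilon T}8e^{-1/3}\ge\frac T{300\sqrt{1+R_0}}.\qquad\blacksquare$$

Take $T=n^k$ with $k$ a large constant, and let $n\to\infty$. It follows that, for general Lipschitz rewards, $\operatorname{poly}(n,T)$ argmax queries and evaluations cannot give both $\operatorname{poly}(n)\,T^{2/3}$ and $\operatorname{poly}(n,1/\Delta)\log T$ regret. The distinction between cases (A) and (B) of Theorem 1 is therefore necessary.
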